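# Minimal energy density and back-reaction in thermal strong-field QED with an arbitrary electric pulse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-loop mean energy density of the Dirac field is studied in a uniform electric background of fixed direction and arbitrary time dependence, with a parallel magnetic field and a thermal initial state. The least energy that a long pulse of given mean strength and duration can deposit is found with its exact leading coefficient. For the vacuum initial state, it is $8/9$ of the constant-field value in a strong purely electric field, and at least $2/e$ of that value in any field. For pulses that do not change sign, exact inequalities show that heating increases both the current and the absorbed energy. The restrictions under which back-reaction can be neglected thus extend to every pulse shape. At high temperatures they become stronger, contrary to an earlier conclusion.

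**I.** A strong electromagnetic field can be treated as a prescribed background only while the energy it hands to matter is small compared with its own. The Heisenberg–Euler Lagrangian and Schwinger's vacuum persistence probability [1] do not determine this energy, which is a mean value and depends on the history of the field. Gavrilov and Gitman [2, 3] computed the one-loop mean energy-momentum tensor (EMT) for a thermal initial state in a $T$-constant field, that is, a uniform field $E$ acting for a long time $T$. They concluded [2, 4] that, for the vacuum and at low temperatures, back-reaction is negligible if

$$|qE|T^2\ll \frac{\pi^2}{2q^2}\,e^{\pi M^2/|qE|}. \tag{1}$$

At high temperatures, $\theta=\beta^{-1}\gg|qE|T$, they obtained the weaker condition

$$\beta|qE|^2T^3\ll\frac{3\pi^2}{q^2}\,e^{\pi M^2/|qE|}. \tag{2}$$

Here $q$ and $M$ are the electron charge and mass, and Gaussian units with $\hbar=c=1$ are used.

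Later work extended the leading terms to slowly varying fields [5], computed the thermal current [6], and developed kinetic equations for general pulses [7]. Back-reaction has been followed numerically [8], and pulses have been optimized numerically to increase the pair yield [9]. These studies do not bound from below the energy deposited by an arbitrary pulse. Such a bound is not evident: the pair spectrum is sensitive to interference, and at a quantum critical point a nonlinear ramp can suppress excitations by a parametrically large factor [10].

Here we determine the minimum of the deposited energy over all time profiles, at any temperature, to leading order in the large parameter $|qE|T^2$ of [2]. The profile may change sign and oscillate at any frequency. The result shows that neither pulse shaping nor heating can remove restriction (1). We also prove an exact comparison between thermal and vacuum mean values. It shows that (2) is not a sufficient condition, and we give the condition that replaces it.

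**II.** Let $E(t)$ be any integrable field along the $x^3$-axis that vanishes outside $[0,T]$, and let $\bar E$ be its mean over that interval. A constant field $B$ along the same axis may be present. Put

$$a(t)=q\int_0^tE(t')\,dt',\qquad \Delta=a(T)=|q\bar E|T,\qquad \lambda=\Delta T=|q\bar E|T^2, \tag{3}$$

where the axis is oriented so that $\Delta\ge0$.

The transverse part of the Dirac Hamiltonian, including the mass term, anticommutes with $\gamma^0\gamma^3$. The Hamiltonian therefore splits into blocks

$$\mathcal H(t)=\mathbf h\cdot\boldsymbol\sigma,\qquad \mathbf h=(m,0,p+a(t)),\qquad \varepsilon_t=|\mathbf h|,\qquad \mathbf n_t=\mathbf h/\varepsilon_t . \tag{4}$$

The number of blocks per unit volume is $d\Gamma=d\nu(m)\,dp/2\pi$. For $B=0$ one has $d\nu=d(m^2)/2\pi$ on $m\ge M$. For $B\neq0$, the measure $\nu$ gives weight $(2-\delta_{l0})|qB|/2\pi$ to the Landau levels $m^2=M^2+2l|qB|$, $l=0,1,\dots$ Blocks with $m=0$ are diagonal, and the statements below are immediate for them. We shall need the function

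$$\Phi(g)=\int e^{-\pi m^2g}\,d\nu(m)=\frac{|qB|}{2\pi}\coth(\pi|qB|g)\,e^{-\pi M^2g}. \tag{5}$$

As a Laplace transform, it is nonincreasing, convex and logarithmically convex. Moreover,

$$\Phi(g)\le\frac1{2\pi}\Big(|qB|+\frac1{\pi g}\Big),\qquad \nu([0,\Lambda])\le\frac{\Lambda^2+|qB|}{2\pi}. \tag{6}$$

As in [2], the initial electrons and positrons have occupation numbers $N^{(\pm)}(\varepsilon)=[e^{\beta(\varepsilon-\mu^{(\pm)})}+1]^{-1}$. We assume $\mu^{(+)}+\mu^{(-)}\le0$, which includes chemical equilibrium. Put $f=N^{(+)}+N^{(-)}$ and $\chi=1-f$. Then $\chi$ is nondecreasing on $[0,\infty)$ with values in $[0,1]$, and $\chi=1$ in the vacuum. The one-particle density matrix of a block is

$$\tfrac12\big(1+N^{(+)}-N^{(-)}\big)-\tfrac12\chi(\varepsilon_0)\,\mathbf s\cdot\boldsymbol\sigma,\qquad \dot{\mathbf s}=2\,\mathbf h\times\mathbf s,\qquad \mathbf s(0)=\mathbf n_0 . \tag{7}$$

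We write $\mathbf s(t)=R(t)\mathbf n_0$, where $R(t)$ is a rotation.

The mean number of pairs created from the vacuum in a block is $\aleph=\frac12(1-\mathbf n_T\cdot\mathbf s(T))$. By (7), the final number of particles and antiparticles is $f+2\chi\aleph$, as in [11]. Hence the increase of $\langle T_{00}\rangle$ over the whole pulse is

$$W=W^d+W^p,\qquad W^d=\int d\Gamma\,f(\varepsilon_0)(\varepsilon_T-\varepsilon_0),\qquad W^p=2\int d\Gamma\,\chi(\varepsilon_0)\,\varepsilon_T\,\aleph . \tag{8}$$

No charge renormalization enters, because the field is off at both ends. We denote by $W^0$ the value of $W$ for the same pulse and the vacuum initial state. For abruptly switched pulses $W^p$ and $W^0$ may be $+\infty$, and the inequalities below then hold with that understanding.

The drift term $W^d$ depends on the pulse only through $\Delta$. Since $p/\varepsilon_0$ is odd in $p$,

$$W^d=\int d\Gamma\,f(\varepsilon_0)\Big(\varepsilon_T-\varepsilon_0-\frac{p\Delta}{\varepsilon_0}\Big). \tag{9}$$

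This integrand is nonnegative by the convexity of $\sqrt{m^2+p^2}$. Thus $W\ge W^d\ge0$ for every pulse.

The temperature-dependent parts of the current and energy density are, at any time,

$$\langle j^3(t)\rangle^\theta=q\int d\Gamma\,f(\varepsilon_0)\,s_3(t),\qquad \langle T_{00}(t)\rangle^\theta=\int d\Gamma\,f(\varepsilon_0)\,\mathbf h\cdot\mathbf s(t). \tag{10}$$

These integrals converge absolutely. They include both the acceleration of the initial particles and the Pauli blocking of pair creation, and $W-W^0=\langle T_{00}(T)\rangle^\theta-\langle T_{00}(0)\rangle^\theta$.

**III.** Consider first unipolar pulses, $qE(t)\ge0$, which include the $T$-constant field. For these, Pauli blocking never outweighs the acceleration of the initial particles.

*For any unipolar pulse, any $M$ and $B$, and all $t$, every block satisfies*

$$s_3(t)\ge s_3(0). \tag{11}$$

*Consequently,*

$$\frac{d}{dt}\langle T_{00}\rangle^\theta=E\,\langle j^3\rangle^\theta=qE\int d\Gamma\,f(\varepsilon_0)\,[s_3(t)-s_3(0)]\ge0, \tag{12}$$

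$$\max\{W^0,W^d\}\le W\le W^0+W^d . \tag{13}$$

*If $\mu^{(\pm)}\le M$, then $q^{-1}\langle j^3(t)\rangle^\theta$ and $W$ are nondecreasing functions of the temperature.*

To prove this, let $\vartheta(t)\in(0,\pi)$ be the angle between $\mathbf n_t$ and the third axis $\mathbf e_3$. It is nonincreasing because $\dot a\ge0$. Since $\mathbf h\times\mathbf n_t=0$, the curve $R(t)^{-1}\mathbf n_t$ on the unit sphere has speed $|\dot{\mathbf n}_t|=-\dot\vartheta$. It starts at $\mathbf n_0=R(t)^{-1}\mathbf s(t)$. So the angle between $\mathbf s(t)$ and $\mathbf n_t$ is at most $\vartheta(0)-\vartheta(t)$, which is the known path-length bound on nonadiabatic transitions [12]. By the triangle inequality, the angle between $\mathbf s(t)$ and $\mathbf e_3$ is at most $\vartheta(0)$. This is (11).

Next, $\frac{d}{dt}(\mathbf h\cdot\mathbf s)=\dot a\,s_3$, and $s_3(0)=p/\varepsilon_0$ integrates to zero against $f(\varepsilon_0)$. This gives (12), and integration over time gives $W\ge W^0$. The other two inequalities in (13) follow from $0\le W^p\le W^0$. Finally, the kernel in (12) is nonnegative and independent of the initial state, while $f$ increases with $\theta$ when $\mu^{(\pm)}\le M$. This completes the proof.

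Some condition on the sign of $E$ is necessary. If $\Delta=0$, then $W^d=0$ and $W\le W^0$.

The drift term is explicit when $M=B=\mu^{(\pm)}=0$, which is the high-temperature limit. The average of $|\mathbf k+\Delta\mathbf e_3|-k$ over the directions of $\mathbf k$ equals $[\Delta^3-(\Delta-k)_+^3]/(3k\Delta)$, where $x_+=\max(x,0)$. Therefore

$$W^d=\frac{\Delta^2\theta^2}{18}-\frac{2}{3\pi^2\Delta}\int_0^\Delta\frac{k(\Delta-k)^3\,dk}{e^{\beta k}+1}\ \ge\ \frac{\Delta^2\theta^2}{18}-\frac{\Delta^4}{60\pi^2}. \tag{14}$$

Inequality (12) rules out two high-temperature expressions in [2]. There the energy of the initial particles changes by $-\frac{13}{36}(qEt\theta)^2$ at small momentum increments and decays exponentially at large ones. The remaining thermal term in [2] describes Pauli blocking and is negative, so it cannot restore the sign.

**IV.** We now allow arbitrary pulses with $\Delta>0$. Define

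$$w(x)=(\Delta-x)\chi(x),\qquad \mathcal W=\inf\Big\{\frac1\pi\int_0^\Delta w(x)\,\Phi(g(x))\,dx\ :\ g>0,\ \int_0^\Delta g\,dx\le T\Big\}. \tag{15}$$

For a slow unipolar pulse, $g(x)\,dx$ would be the time that $a(t)$ spends in $[x,x+dx]$, and the functional would be the locally constant field approximation to $W^p$. The main result is that no pulse does better than the best of these.

*There is an absolute constant $C$ such that, for every pulse with $\lambda\ge2$ and all $M$, $B$, $\theta$, $\mu^{(\pm)}$,*

$$W\ \ge\ W^d+\mathcal W-C\,\frac{\ln^2\lambda}{\lambda^{1/6}}\,S,\qquad S=\Delta^2\big(|q\bar E|+|qB|\big). \tag{16}$$

*The bound is asymptotically attained by smooth unipolar pulses. Namely, as $T\to\infty$ at fixed $\bar E$, $M$ and $B$,*

$$\inf_{\rm pulses}W=W^d+\mathcal W+o(T^2), \tag{17}$$

*uniformly in the initial state.*

We prove (16) here, in three steps, and (17) in Sec. V.

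a) *A Landau–Zener bound for any pulse.* Let $(u,v)$ solve the Schrödinger equation of block (4) with $(u,v)=(1,0)$ at $t=0$, and with $p$ replaced by $k=p+i\eta$, $\eta\ge0$. Put

$$\mathcal A(k)=u(T)\exp\Big[i\int_0^T(k+a)\,dt\Big],\qquad Q_\eta(p)=\frac{\eta}{\pi(p^2+\eta^2)}.$$

We claim that for each $\eta>0$ there is a function $g_\eta\ge0$, *independent of $m$*, such that for all $m<\eta$

$$\big(Q_\eta*|\mathcal A|^2\big)(p)\ge\exp\Big[-\pi m^2\Big(1+\frac{3m^2}{\eta^2}\Big)g_\eta(p)\Big],\qquad \int_{-\infty}^\infty g_\eta\,dp=T . \tag{18}$$

This is a momentum-resolved version of the Zakharov–Shabat trace inequality, whose integrated form is used to bound the energy of NMR pulses [13].

The function $\mathcal A$ is entire. Since $\frac{d}{dt}(|u|^2+|v|^2)=2\eta(|u|^2-|v|^2)$, we have $|\mathcal A|\le1$ in the upper half-plane. Hence $\mathcal A(p+i\eta)=(Q_\eta*\mathcal A)(p)$, and the Cauchy–Schwarz inequality gives $Q_\eta*|\mathcal A|^2\ge|\mathcal A(p+i\eta)|^2$.

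The ratio $r=v/u$ obeys

$$\dot r=2i(k+a)r-im(1-r^2),\qquad r(0)=0,\qquad \ln|\mathcal A|^2=2m\int_0^T\operatorname{Im}r\,dt, \tag{19}$$

and therefore

$$\frac{d}{dt}|r|^2=-4\eta|r|^2-2m(1+|r|^2)\operatorname{Im}r . \tag{20}$$

The right-hand side of (20) is negative when $|r|=m/\eta<1$. Thus $|r|\le m/\eta$ throughout.

Continue $r$ to $t>T$ by $\dot r=2i(k+\Delta)r$, and let $\|\cdot\|$ denote the norm of $L^2(0,\infty)$. Eliminating $\operatorname{Im}r$ between (19) and (20), we get

$$-\ln|\mathcal A|^2=\ln\big(1+|r(T)|^2\big)+4\eta\int_0^T\frac{|r|^2\,dt}{1+|r|^2}\le4\eta\|r\|^2 .$$

Define

$$\rho(t,p)=-i\int_0^{\min(t,T)}\exp\Big[2i\int_{t'}^t(k+a)\,dt''\Big]dt',\qquad g_\eta(p)=\frac{4\eta}{\pi}\|\rho(\cdot,p)\|^2 . \tag{21}$$

Plancherel's identity gives $\int|\rho|^2dp=\pi\int_0^{\min(t,T)}e^{-4\eta(t-t')}dt'$, so $\int g_\eta\,dp=T$. The integral form of (19) gives

$$|r-m\rho|\le\frac{m^2}{\eta}\int_0^te^{-2\eta(t-t')}|r(t')|\,dt' .$$

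By Young's inequality, $\|r-m\rho\|\le(m^2/2\eta^2)\|r\|$. Since $(1-z/2)^{-2}\le1+3z$ on $[0,1]$, we obtain

$$-\ln|\mathcal A(p+i\eta)|^2\le\pi m^2\Big(1+\frac{3m^2}{\eta^2}\Big)g_\eta(p), \tag{22}$$

which proves (18).

b) *From $\mathcal A$ to the energy.* Keep in (8) only the blocks with $p=-x$, $0<x<\Delta$, and $m\le\Lambda$, where $\Lambda<\eta\le\Delta$. For them $\chi(\varepsilon_0)\varepsilon_T\ge w(x)$. On the real axis,

$$|\mathcal A|^2=\tfrac12\big(1+\mathbf e_3\cdot R(T)\mathbf e_3\big),\qquad \aleph=\tfrac12\big(1-\mathbf n_T\cdot R(T)\mathbf n_0\big).$$

It follows that

$$\big|\aleph-|\mathcal A|^2\big|\le\tfrac12\big(|\mathbf n_0+\mathbf e_3|+|\mathbf n_T-\mathbf e_3|\big)\le\tfrac12\Big(\arctan\frac mx+\arctan\frac m{\Delta-x}\Big).$$

Using $w\le\Delta-x$ and the symmetry $x\to\Delta-x$, we find

$$\int_0^\Delta w\,\aleph\,dx\ge\int_0^\Delta w\,|\mathcal A(-x)|^2dx-\frac{m\Delta}2\Big(\frac\pi2+\ln\frac\Delta m\Big). \tag{23}$$

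Extend $w$ by zero. Its total variation is at most $2\Delta$, and its integral is at most $\Delta^2/2$. Hence

$$\|w-Q_\eta*w\|_{L^1}\le2\Delta\int Q_\eta(y)\min(|y|,\Delta)\,dy\le\frac{4\Delta\eta}{\pi}\Big(\frac32+\ln\frac\Delta\eta\Big).$$

Because $|\mathcal A|\le1$, this also bounds the error made by replacing $|\mathcal A|^2$ with $Q_\eta*|\mathcal A|^2$ in (23). The two errors together are below $\pi\Delta\eta\,[1+\ln(\Delta/\eta)]$. We now apply (18), integrate over $m$, and use (6):

$$W^p\ge\frac1\pi\int_0^\Delta w(x)\,\Phi_\Lambda\big(\kappa g_\eta(-x)\big)\,dx-\frac{\Lambda^2+|qB|}{2\pi}\,\Delta\eta\Big(1+\ln\frac\Delta\eta\Big). \tag{24}$$

Here $\kappa=1+3\Lambda^2/\eta^2$, and $\Phi_\Lambda$ is the integral (5) restricted to $m\le\Lambda$.

c) *Choice of scales.* By (6), $\mathcal W=O(S)$, so (16) is trivial for bounded $\lambda$. For large $\lambda$ take

$$\eta=\Delta\lambda^{-1/3},\qquad \Lambda^2=\frac\Delta T\,\lambda^{1/6}\ln\lambda,\qquad g_0=\frac T\Delta\,\lambda^{-1/6}.$$

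Then $\Lambda^2/\eta^2=\lambda^{-1/6}\ln\lambda$, and the last term in (24) is $O(S\lambda^{-1/6}\ln^2\lambda)$.

Put $G(x)=\kappa g_\eta(-x)+g_0$. Then

$$\Phi_\Lambda(\kappa g_\eta)\ge\Phi_\Lambda(G)\ge\Phi(G)-e^{-\pi\Lambda^2g_0/2}\,\Phi(g_0/2).$$

By (6), the subtracted term contributes $O(S\lambda^{1/6-\pi/2})$ to (24). Also, $\int_0^\Delta G\,dx\le\tau T$ with $\tau=\kappa+\lambda^{-1/6}$. So, up to these errors, $W^p\ge\mathcal W(\tau T)$, where the argument denotes the bound on $\int g\,dx$ in (15).

The function $\mathcal W(T)$ is convex and nonnegative, because $\Phi$ is. Therefore

$$\mathcal W(T)-\mathcal W(\tau T)\le2(\tau-1)\,\mathcal W(T/2)=O(S\lambda^{-1/6}\ln\lambda).$$

This proves (16).

**V.** To prove (17), choose units with $|q\bar E|=1$, so that $\Delta=T\ge1$. Call a smooth function $\varphi$ on the real line a profile if it equals $0$ on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and has $\varphi'>0$ in between. Take $a(t)=\Delta\varphi(t/T)$ and put $g_\varphi(y)=1/\varphi'(\varphi^{-1}(y))$. We first show that, uniformly in $\chi$,

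$$W^p=\Delta^2F[g_\varphi]+o(T^2),\qquad F[g]=\frac1\pi\int_0^1(1-y)\,\chi(\Delta y)\,\Phi(g(y))\,dy . \tag{25}$$

This is a locally constant field approximation of the kind obtained in [5]. We need it with control of the remainder. Constants below may depend on $\varphi$, $M$ and $B$.

Let $\mathbf e_\vartheta=(\cos\vartheta,0,-\sin\vartheta)$, $b=m\dot a/2\varepsilon_t^3$, $c=\dot b/2\varepsilon_t$, and $\tilde{\mathbf n}=\mathbf n_t+b\,\mathbf e_2+c\,\mathbf e_\vartheta$. Direct differentiation gives

$$\dot{\tilde{\mathbf n}}-2\,\mathbf h\times\tilde{\mathbf n}=\dot c\,\mathbf e_\vartheta-c\,\dot\vartheta\,\mathbf n_t . \tag{26}$$

Both $b$ and $c$ vanish at $t=0$ and $t=T$. Hence

$$2\sqrt\aleph=|\mathbf s(T)-\mathbf n_T|\le\int_0^T\big(|\dot c|+|c\dot\vartheta|\big)\,dt\le C\int_0^T\Big(\frac{|\dddot a|}{\varepsilon_t^3}+\frac{\dot a|\ddot a|}{\varepsilon_t^4}+\frac{\dot a^3}{\varepsilon_t^5}\Big)dt .$$

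Put $\omega=\min_t\varepsilon_t$. The quantities $\dot a$, $\ddot a$ and $\int|\dddot a|\,dt$ are bounded, and $\int\dot a\,\varepsilon_t^{-j}dt\le C\omega^{1-j}$ for $j\ge2$. Therefore

$$\aleph\le C\min(1,\omega^{-6}). \tag{27}$$

If $p$ lies at distance $d>0$ from $[-\Delta,0]$, then $\omega^2=m^2+d^2$ and $\varepsilon_T\le\omega+T$. By (27), such blocks contribute $O(T)$ to $W^p$.

Now let $p=-\Delta y$ with $y\in(0,1)$ and $m$ fixed. Let $t_*$ be the zero of $p+a(t)$, and fix $L>0$. On $|t-t_*|\le L$, the function $p+a(t)$ converges uniformly to $(t-t_*)/g_\varphi(y)$ as $T\to\infty$. On the two remaining intervals, $\varepsilon_t\ge L/2g_\varphi(y)$ for large $T$. If the term $c\,\mathbf e_\vartheta$ is omitted from $\tilde{\mathbf n}$, the right-hand side of (26) becomes $\dot b\,\mathbf e_2$. Thus, on each of these intervals, $\mathbf n_t\cdot\mathbf s$ changes by at most $2\sup|b|+\int|\dot b|\,dt=O(L^{-3})$.

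For the linear sweep $p+a=t/g$ on the whole line, the Landau–Zener formula [14] states that $\aleph=e^{-\pi m^2g}$. Letting $T\to\infty$ and then $L\to\infty$, we conclude that $\aleph\to e^{-\pi m^2g_\varphi(y)}$.

By (27), $\varepsilon_T\aleph/\Delta$ is dominated by $C(1+m)\min(1,m^{-6})$, which is $\nu$-integrable. Moreover, monotonicity of $\chi$ gives $\int_0^1|\chi(\varepsilon_0)-\chi(\Delta y)|\,dy\le m/\Delta$. Dominated convergence now yields (25).

It remains to approach $\mathcal W=\Delta^2\inf F[g]$ by profiles, where the infimum is over $g>0$ with $\int_0^1g\,dy=1$. By convexity, replacing $g$ with $(1-\delta)g+\delta$ raises $F$ by at most $\delta\Phi(1)$. When $g$ is bounded away from zero, $\Phi(g)$ is bounded and Lipschitz, so $F$ is Lipschitz in both $g$ and $\chi(\Delta\,\cdot)$ in the norm of $L^1(0,1)$. We may therefore take $g$ smooth and positive.

For a fixed profile $\varphi_0$ and small $\delta'>0$, the function $(1-\delta')g+\delta'g_{\varphi_0}$ equals $g_\varphi$, where $\varphi$ is a smooth reparametrization of $\varphi_0$. So profiles approach the infimum. Monotone functions with values in $[0,1]$ form a compact subset of $L^1(0,1)$, so finitely many profiles serve all initial states to any given accuracy. Together with (16), this proves (17). It also shows that $\mathcal W/\Delta^2$ is continuous in $\chi(\Delta\,\cdot)\in L^1(0,1)$.

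One can also minimize over the initial state. Let $\mathcal W^0$ be (15) with $\chi=1$. At fixed $\bar E$, $M$ and $B$ it is a positive multiple of $T^2$, and

$$\inf_{\text{pulses},\ \theta,\ \mu^{(\pm)}}W=\mathcal W^0+o(T^2). \tag{28}$$

Indeed, the blocks with $p\le0$ and $\varepsilon_0\le\sqrt\Delta$ have $\Gamma$-measure of order $\Delta^{3/2}$. On them the bracket in (9) is at least $\Delta/2$ for large $\Delta$. Hence $W^d\ge\mathrm{const}\cdot\Delta^{5/2}f(\sqrt\Delta)$. Either $W^d\ge\mathcal W^0$, or $f(\sqrt\Delta)=O(\Delta^{-1/2})$. In the second case $\chi(\Delta\,\cdot)\to1$ in $L^1$, so $\mathcal W=\mathcal W^0+o(T^2)$, and (17) applies.

The minimum can be evaluated or bracketed as follows.

a) In the strong-field limit $M=B=0$ one has $\Phi=1/(2\pi^2g)$. The Cauchy–Schwarz inequality gives $g\propto\sqrt w$ and

$$\mathcal W=\frac1{2\pi^3T}\Big(\int_0^\Delta\sqrt{(\Delta-x)\chi(x)}\,dx\Big)^2,\qquad \mathcal W^0=\frac{2\Delta^3}{9\pi^3T}. \tag{29}$$

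The value $\mathcal W^0$ is $8/9$ of the $T$-constant result $\Delta^3/(4\pi^3T)$. It is approached by smoothed versions of the pulse

$$E(t)=\tfrac23\,\bar E\,(1-t/T)^{-1/3}.$$

The field is stronger near the end, when new pairs have little momentum left to gain.

b) For arbitrary $M$ and $B$, the constant choice $g=T/\Delta$ in the vacuum case of (15) gives $\tau^{cr}_{00}=(\Delta^2/2\pi)\Phi(T/\Delta)$, the energy of created pairs found in [2]. Apply Jensen's inequality to the exponential and then to the convex function $\ln\Phi$. Since the mean of $\ln(\Delta-x)$ on $[0,\Delta]$ is $\ln\Delta-1$, this gives

$$\frac2e\,\tau^{cr}_{00}\le\mathcal W^0\le\tau^{cr}_{00}. \tag{30}$$

c) At the physical coupling and in a strong field, (1) limits $\lambda$ to several hundred, where the remainder in (16) is not yet small. A cruder explicit bound covers this range. Subharmonicity gives $\ln|\mathcal A(p+i\eta)|^2\le Q_\eta*\ln|\mathcal A|^2$. Integrating (22) over $p$ and letting $\eta\to\infty$, we recover the trace inequality $-\int\ln|\mathcal A|^2dp\le\pi m^2T$.

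For $\chi=1$, Jensen's inequality then bounds the integral on the right of (23) from below by $\Delta^2\exp(-1-\pi m^2T/\Delta)$. Integrating over $m^2\le\Delta/\pi T$ at $M=B=0$, we find for every pulse with $\lambda\ge1$

$$W^0\ge\frac{\Delta^3}{4\pi^3T}\Big[\frac2e-\frac2{e^2}-\frac{\pi+\frac23+\ln(\pi\lambda)}{3\sqrt{\pi\lambda}}\Big]. \tag{31}$$

The bracket exceeds $1/4$ for $\lambda\ge100$. By (13), the same bound holds for $W$ at any temperature if the pulse is unipolar.

**VI.** Following [2, 4], we regard back-reaction as negligible when $W$ is small compared with the energy density of the background, taken here as $U=\bar E^2/8\pi$. In the strong-field limit, (28) and (29) give, for every pulse and every initial temperature,

$$\frac WU\ge\frac{16q^2}{9\pi^2}\,|q\bar E|T^2\,\big(1-o(1)\big),\qquad |q\bar E|T^2\to\infty . \tag{32}$$

The coefficient cannot be increased. For any fixed $\bar E$, $M$ and $B$, Eqs. (28) and (30) show that shaping and heating together can lower the leading energy to no less than $2/e$ of its $T$-constant vacuum value. Restriction (1) is therefore necessary for all long pulses of fixed direction.

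For unipolar pulses, (13) determines $W$ within a factor of two in terms of $W^0$ and $W^d$, for all values of the parameters. Back-reaction is negligible if and only if both $W^0\ll U$ and $W^d\ll U$. Heating can only narrow the admissible range.

At high temperatures, with $M=B=\mu^{(\pm)}=0$, Eq. (14) gives for every pulse

$$\frac WU\ge(\omega_pT)^2\Big[1-\frac{3(\beta\Delta)^2}{10\pi^2}\Big],\qquad \omega_p^2=\frac{4\pi q^2\theta^2}{9}. \tag{33}$$

Here $\omega_p$ is the familiar frequency of an ultrarelativistic plasma [15], so for $\beta\Delta\ll1$ the pulse must be short compared with the plasma period. Combined with the stabilization condition of [2], this gives, in place of (2),

$$1\ll|q\bar E|T^2\ll\frac{3}{2\sqrt\pi\,|q|}\,\beta|q\bar E|T . \tag{34}$$

For $q^2=1/137$ and $\beta|q\bar E|T=0.1$, the upper limit in (34) is about $1$, whereas (2) would allow about $4\times10^4$. No admissible range remains in that case.

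The origin of the discrepancy can be identified. Condition (2) accounts only for created pairs. Their energy, $\frac16\beta\Delta\,\tau^{cr}_{00}$, is confirmed by the functional in (15) with constant $g$ and $\chi(x)\simeq\beta x/2$. The work on the initial particles was neglected in [4] because their density does not grow with $T$. That is justified for $T\to\infty$ at fixed $\theta$. For $\theta\gg|qE|T$, however, $W^d/\tau^{cr}_{00}\simeq(2\pi^3/9)\,\theta^2/|qE|\gg1$, so this work is the dominant term.

All these results are one-loop statements for spatially uniform fields of fixed direction. They do not include radiation or collisions, and they do not cover rotating fields. Relations (11)–(14), (24), (31) and (33) hold at finite duration, while (17), (28) and (32) are asymptotic. The exponent $1/6$ in (16) is not claimed to be optimal.

**References**

[1] W. Heisenberg and H. Euler, Z. Phys. **98**, 714 (1936); J. Schwinger, Phys. Rev. **82**, 664 (1951).

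[2] S. P. Gavrilov and D. M. Gitman, *Energy-momentum tensor in thermal strong-field QED with unstable vacuum*, arXiv:0710.3933.

[3] S. P. Gavrilov and D. M. Gitman, Phys. Rev. D **78**, 045017 (2008), arXiv:0709.1828.

[4] S. P. Gavrilov and D. M. Gitman, Phys. Rev. Lett. **101**, 130403 (2008), arXiv:0805.2391.

[5] S. P. Gavrilov and D. M. Gitman, Phys. Rev. D **95**, 076013 (2017).

[6] E. T. Akhmedov, A. V. Anokhin and D. I. Sadekov, arXiv:2012.00399.

[7] I. A. Aleksandrov, V. A. Bokhan, A. I. Baksheev and A. Kudlis, arXiv:2602.00873.

[8] Y. Kluger, J. M. Eisenberg, B. Svetitsky, F. Cooper and E. Mottola, Phys. Rev. D **45**, 4659 (1992); G. Brodin et al., arXiv:2209.07872; M. Prakapenia and G. Vereshchagin, arXiv:2306.12956.

[9] C. Kohlfürst, M. Mitter, G. von Winckel, F. Hebenstreit and R. Alkofer, arXiv:1212.1385; F. Hebenstreit and F. Fillion-Gourdeau, arXiv:1409.7943.

[10] R. Barankov and A. Polkovnikov, Phys. Rev. Lett. **101**, 076801 (2008), arXiv:0804.2894.

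[11] S. P. Gavrilov, D. M. Gitman and J. L. Tomazelli, Nucl. Phys. B **795**, 645 (2008).

[12] K. Suzuki and K. Takahashi, Phys. Rev. Research **2**, 032016 (2020); T. Hatomura and G. Kato, arXiv:2005.03284. For a recent use in particle creation, see *Dynamical quantum phase transitions in cosmological fermion production: A no-go theorem for monotonic expansion*, arXiv:2612.41982.

[13] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972); C. L. Epstein, J. Magn. Reson. **167**, 185 (2004).

[14] L. D. Landau, Phys. Z. Sowjetunion **2**, 46 (1932); C. Zener, Proc. R. Soc. London A **137**, 696 (1932).

[15] V. P. Silin, Sov. Phys. JETP **11**, 1136 (1960).
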